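\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\val}[1]{\langle #1\rangle}

\title{Monochromatic Axis-Parallel Rectangles from a Tree of Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $c,k\ge1$, Dam\'asdi constructed a planar point set and a family of axis-parallel rectangles with nested $y$-projections, each containing exactly $k$ ascending points, such that every $c$-coloring of the points makes one of the rectangles monochromatic. We give a simpler proof of this theorem. The points for $c$ colors are the words of bounded length whose letters are the points for $c-1$ colors, and one formula gives their coordinates. We also give a short derivation of the corresponding result on arithmetic progressions.
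\end{abstract}

\section{Introduction}

A basic question about a family of planar regions is whether a bounded number of colors suffices to color any finite point set so that no region with many points is monochromatic. The survey \cite{survey} describes what is known. This paper is about axis-parallel rectangles, for which the answer is negative.

A hypergraph is \emph{$c$-colorable} if its vertices can be colored with $c$ colors so that no edge is monochromatic. To \emph{realize} it by rectangles is to place its vertices in the plane and to give, for each edge, a closed axis-parallel rectangle containing the vertices of that edge and no others. A point set is \emph{ascending} if its points can be listed so that both coordinates strictly increase. A family of intervals is \emph{nested} if any two members are disjoint or one contains the other.

Chen, Pach, Szegedy, and Tardos \cite{CPST} used random point sets to show that, for all $c$ and $k$, rectangles realize a $k$-uniform hypergraph that is not $c$-colorable. Chekan and Ueckerdt \cite{CU} found an explicit example for $c=2$. Dam\'asdi extended their construction to every $c$, with two additional properties.

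\begin{theorem}[Dam\'asdi {\cite[Theorem 1.2]{D}}]\label{thm:main}
For all $c,k\ge1$ there are an explicit finite set $P$ of points in the plane and a family $\mathcal R$ of axis-parallel rectangles such that
\begin{enumerate}
\item the $y$-projections of the members of $\mathcal R$ are nested;
\item $P\cap R$ is an ascending set of exactly $k$ points for each $R\in\mathcal R$;
\item in every $c$-coloring of $P$, some $P\cap R$ with $R\in\mathcal R$ is monochromatic.
\end{enumerate}
\end{theorem}

For $k=2$ this contains the theorem of K\v{r}\'{\i}\v{z} and Ne\v{s}et\v{r}il \cite{KN} that Hasse diagrams of $2$-dimensional posets have unbounded chromatic number. Recent quantitative work on that case includes a randomized construction of Tomon \cite{T} and an upper bound of Keller \cite{K}.

We give a new, self-contained proof of Theorem~\ref{thm:main}. As in \cite{D}, we use induction on $c$ and put copies of the previous configuration into disjoint horizontal strips. The induction step of \cite{D} builds a forest divided into stages and blocks, with a new stage for every way of choosing one vertex from each block of an old stage. The forest is drawn by successive small shifts, then perturbed to make room for the copies, and then adjusted to make the projections nested. Our step uses one complete tree, whose vertices are written as words. A pigeonhole lemma on words takes the place of the stages and blocks, and the single formula \eqref{eq:coord} takes the place of the three drawing procedures.

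\subsection{Arithmetic progressions}

The reason for asking for nested projections is the following consequence, which answers a question of P\'alv\"olgyi \cite[Problem 9.11]{survey}.

\begin{theorem}[Dam\'asdi {\cite[Theorem 1.7]{D}}]\label{thm:ap}
Let $D$ be an infinite set of positive integers and let $c,k\ge1$. There is a finite set $V\subset\mathbb Z$ such that, for every $c$-coloring of $V$, some finite arithmetic progression with difference in $D$ meets $V$ in exactly $k$ elements, all of one color.
\end{theorem}

Section~\ref{sec:hyp} defines the hypergraph and Section~\ref{sec:geo} realizes it; together they prove Theorem~\ref{thm:main}. Section~\ref{sec:ap} deduces Theorem~\ref{thm:ap}.

\section{A hypergraph on words}\label{sec:hyp}

The starting point is the tree hypergraph of Pach, Tardos, and T\'oth \cite{PTT}, in the iterated form of Ackerman, Keszegh, and P\'alv\"olgyi \cite{AKP}. There the children of each internal node of a tree carry a copy of the hypergraph for $c-1$ colors, and every root-to-leaf path is an edge. For large $k$ this hypergraph has no realization by rectangles (see \cite[Section 2]{D}). We therefore take a deeper tree and use only certain subsets of its paths. They come from the following folklore fact, a finite version of choosing the least letter that occurs infinitely often. A \emph{factor} of a word is a string of consecutive letters in it.

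\begin{lemma}\label{lem:word}
Let $k,m\ge1$. Every word of length $k^m$ over $[m]=\{1,\dots,m\}$ has a factor that begins and ends with its own smallest letter and contains this letter exactly $k$ times.
\end{lemma}

\begin{proof}
If the letter $1$ occurs at least $k$ times, as it does when $m=1$, take the factor from its first to its $k$th occurrence. Otherwise cut the word into $k$ pieces of length $k^{m-1}$. One piece uses only the letters $2,\dots,m$, and we apply induction on $m$ to it.
\end{proof}

Fix $k$. We define $k$-uniform hypergraphs $G_1,G_2,\dots$, where $G_1$ is a single edge on $k$ vertices. For $c>1$, number the vertices of $G_{c-1}$ as $1,\dots,m$ (in dictionary order, say) and put $L=k^m$. The vertices of $G_c$ are the nonempty words over $[m]$ of length at most $L$. There are two kinds of edges.

\begin{itemize}
\item \emph{Row edges.} For each word $u$ of length less than $L$, including the empty word, the \emph{row of $u$} is $\{u1,\dots,um\}$. It carries a copy of $G_{c-1}$, in which $ui$ plays the role of $i$.
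\item \emph{Path edges.} Let $a$ and $b$ be vertices ending in the same letter $i$, such that $a$ is a prefix of $b$ and all letters of $b$ after this prefix are at least $i$. Let $E(a,b)$ be the set of prefixes of $b$ that end in $i$ and are at least as long as $a$. If $|E(a,b)|=k$, then $E(a,b)$ is an edge.
\end{itemize}

\begin{lemma}\label{lem:color}
The hypergraph $G_c$ is not $c$-colorable.
\end{lemma}

\begin{proof}
This is clear for $c=1$. Let $c>1$, take a $c$-coloring, and call one of the colors red. If some row has no red vertex, it contains a monochromatic edge by induction. Otherwise every word of length less than $L$ has a red extension by one letter, so there is a word $w$ of length $L$ all of whose nonempty prefixes are red. Take the factor of $w$ given by Lemma~\ref{lem:word}, and let $a$ and $b$ be the prefixes of $w$ ending at its first and last positions. Then $E(a,b)$ is a red edge.
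\end{proof}

\section{Realization by rectangles}\label{sec:geo}

For a word $u=u_1\dots u_\ell$ over $[m]$, let
\[
\val{u}=\sum_{t=1}^{\ell}\frac{u_t}{(m+1)^{t}}\in[0,1),
\]
and let $\overline u$ be obtained from $u$ by replacing each letter $j$ with $m+1-j$. As no digit is zero, $\val{\cdot}$ sorts words in dictionary order: $\val u<\val v$ exactly when $u$ is a proper prefix of $v$, or $u$ has the smaller letter at the first position where they differ. The words with a given prefix are consecutive in this order.

\begin{lemma}\label{lem:draw}
The hypergraph $G_c$ has a realization by rectangles in which no two vertices share a coordinate, every edge is ascending, and the $y$-projections of the rectangles are nested.
\end{lemma}

\begin{proof}
For $c=1$ take the points $(1,1),\dots,(k,k)$ and one rectangle around them. For $c>1$ start from such a realization of $G_{c-1}$. Replace the $x$-coordinates of its points by their ranks and rescale the $y$-axis. We may then assume that vertex $i$ is at $(g_i,h_i)$, with $g_i$ an integer and $0<h_i<1$, and that each rectangle has the form $[g,g']\times I$, with $g,g'$ integers and $I\subset(0,1)$.

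For words $u$ of length less than $L$, the numbers $r(u)=(m+1)^L\val u$ are distinct nonnegative integers. Place the vertex $ui$ of $G_c$ at
\begin{equation}\label{eq:coord}
x(ui)=g_i+\val{\overline{ui}},\qquad y(ui)=r(u)+h_i .
\end{equation}
Thus the words ending in $i$ are the points in the column $g_i<x<g_i+1$, and the row of $u$ is the set of points in the strip $r(u)<y<r(u)+1$; see Figure~\ref{fig}. Either coordinate determines the word.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.7cm,y=0.65cm]
\fill[black!12] (3.6,0) rectangle (5.4,4);
\foreach \t in {0,...,7} {\draw[black!30] (0,\t)--(16,\t);}
\draw[dashed] (8,0)--(8,7);
\foreach \w/\px/\py in {221/1/6,21/2/4,211/3/5,1/4/0,121/5/3,11/6/1,111/7/2}
 {\fill (\px,\py+0.3) circle (1.6pt) node[above,font=\scriptsize,inner sep=3pt] {\w};}
\foreach \w/\px/\py in {2/9/0,22/10/4,222/11/6,212/12/5,12/13/1,122/14/3,112/15/2}
 {\fill (\px,\py+0.7) circle (1.6pt) node[below,font=\scriptsize,inner sep=3pt] {\w};}
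\end{tikzpicture}
\caption{The words of length at most $3$ for $c=k=2$, not to scale. Each strip holds a copy of $G_1$. The shaded rectangle cuts out the path edge $\{1,121\}$.}
\label{fig}
\end{figure}

\emph{Row edges.} If $[g,g']\times I$ realizes an edge of $G_{c-1}$, then $[g,g'+1]\times(r(u)+I)$ realizes its copy in the row of $u$, and this copy is again ascending.

\emph{Path edges.} Consider an edge $E=E(a,b)$, write $b=ui$, and let
\[
R=[x(a),x(b)]\times[0,r(u)+1].
\]
Passing from a word of $E$ to a longer one increases both coordinates in \eqref{eq:coord}, so $E$ is ascending and lies in $R$.

Conversely, let $p$ be a vertex in $R$. Then $p=vi$ for some word $v$, and $\val{\overline a}\le\val{\overline p}\le\val{\overline b}$. Since $a$ is a prefix of $b$, it is also a prefix of $p$. Suppose that $p\notin E$, so that $p$ is not a prefix of $b$. Because $\val{\overline p}\le\val{\overline b}$, there is a first position $t$ at which $p$ and $b$ have different letters, and $p_t>b_t$. This position comes after the prefix $a$, so
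\[
p_t>b_t\ge i .
\]
The last letter of $p$ is $i$, so position $t$ lies within $v$. Hence $\val v>\val b>\val u$, which gives $y(p)>r(v)\ge r(u)+1$. This contradicts $p\in R$.

\emph{Projections.} The intervals $[0,r(u)+1]$ form a chain. Each of them contains or misses each open unit interval $(r(v),r(v)+1)$. These unit intervals are disjoint, and the projections of the rectangles for the row of $v$ form a nested family inside $(r(v),r(v)+1)$. So the whole family is nested.
\end{proof}

Lemmas~\ref{lem:color} and~\ref{lem:draw} prove Theorem~\ref{thm:main}.

\section{From rectangles to progressions}\label{sec:ap}

We follow the plan of \cite[Theorem 1.6]{D}, which turns nested horizontal strips into residue classes. Giving each interval its own modulus lets us write the integers down directly.

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
Take the realization of $G_c$ from Lemma~\ref{lem:draw}, with points $p_1,\dots,p_n$ from left to right. Let $I_1,\dots,I_s$ be the distinct $y$-projections of the rectangles, longest first. For $\ell<j$, the interval $I_\ell$ contains $I_j$ or is disjoint from it. Put $M_1=1$. For $j=1,\dots,s$, choose $d_j\in D$ with $d_j>M_1+\dots+M_j$ and put $M_{j+1}=d_jM_j$. Let $V=\{z_1,\dots,z_n\}$, where
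\[
z_t=tM_{s+1}+\sum_{\ell:\;y(p_t)\in I_\ell}M_\ell .
\]
The sum is less than $M_{s+1}$, so $z_1<\dots<z_n$.

The remainder of $z_t$ modulo $d_j$ is the part of this sum with $\ell\le j$. If $y(p_t)\in I_j$, the remainder equals $e_j=\sum_{\ell:\,I_\ell\supseteq I_j}M_\ell\ge M_j$. If not, it is at most $M_1+\dots+M_{j-1}<M_j$. Therefore $y(p_t)\in I_j$ if and only if $z_t\equiv e_j\pmod{d_j}$.

Now let an edge have leftmost point $p_t$ and rightmost point $p_{t'}$, and let its rectangle have projection $I_j$. The progression $z_t,z_t+d_j,\dots,z_{t'}$ meets $V$ exactly in the $k$ integers that correspond to this edge. Lemma~\ref{lem:color} completes the proof.
\end{proof}

\section{Closing remarks}

The shorter proof uses more points. For fixed $k\ge2$, one step of our induction turns $m$ points into $m+m^2+\dots+m^{k^m}$ points, which is doubly exponential in $m$. A step in \cite{D} is only exponential in a polynomial of $m$.

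The large-girth result for graphs \cite[Theorem 1.3]{D} rests on a separate construction and is not reproved here. For $k\ge3$ our path edges can share several vertices, so $G_c$ does not answer the questions on large girth at the end of \cite{D}.

\end{document}
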